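\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp conditions for stability and decay in\\
two-dimensional Klein-Gordon systems\\ with mass resonance}
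\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study systems of two semilinear Klein-Gordon equations in two space dimensions with $m_2=2m_1>0$. Their resonant interaction is described by two polynomials $\Phi_1,\Phi_2$ on the unit hyperboloid. Kawahara and Sunagawa proved small data global existence when both vanish or when $\Phi_1\Phi_2$ is uniformly positive. We show that the sharp condition is $\Phi_1\Phi_2\ge0$. Under it, small solutions are global, and we find their asymptotic profile. If it fails, the zero solution is unstable, and a change of the nonlinearity away from the origin produces blow-up for arbitrarily small data. We also characterize the systems whose small solutions decay at the free rate.\\

\noindent{\bf Key Words:} Nonlinear Klein-Gordon equations; Mass resonance; Weak null condition; Instability.\\

\noindent{\bf Mathematics Subject Classification:} 35L71, 35B40, 35B44

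\section{Introduction}

This paper deals with small solutions of the Cauchy problem
\begin{align}
&(\Box+m_j^2)u_j=F_j(u,\pa u),\qquad (t,x)\in\R^{1+2},\ j=1,2,\label{eq}\\
&u(0,x)=f(x),\quad \pa_tu(0,x)=g(x).\label{data}
\end{align}
Here $\Box=\pa_t^2-\Delta$, $\pa=(\pa_0,\pa_1,\pa_2)$ with $\pa_0=\pa_t$, $0<m_1\le m_2$, and $u=(u_1,u_2)$ is $\R^2$-valued. We write $Ju=(u,\pa u)\in\R^8$ and assume that $F\in C^\infty(\R^8;\R^2)$ vanishes to second order at the origin. Free solutions with smooth localized data of size $\eps$ satisfy
\begin{equation}\label{free}
\|Ju(t)\|_{L^p}\le C\eps(1+|t|)^{-(1-2/p)},\qquad 2\le p\le\infty .
\end{equation}

We first review earlier work. If $m_2\ne2m_1$, small solutions are global and satisfy (\ref{free}) for every $F$ (Sunagawa \cite{su1}, Tsutsumi \cite{tsu}). If $m_2=2m_1$, particular systems have solutions which do not behave like free ones \cite{fx,su2,taf}. In this resonant case Delort--Fang--Xue \cite{dfx} proved global existence for compactly supported data under a null condition. Kawahara--Sunagawa \cite{ks} expressed that condition as
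\begin{quote}(a) $\Phi_1\equiv\Phi_2\equiv0$,\end{quote}
where $\Phi_1,\Phi_2$ are the functions recalled in Section 2. For compactly supported data they obtained global existence and (\ref{free}) also under the condition
\begin{quote}(b) $\Phi_1\Phi_2$ is real and bounded below by a positive constant.\end{quote}
They conjectured that solutions need not be asymptotically free under (b). Katayama--Ozawa--Sunagawa \cite{kos} removed the support assumption and proved asymptotic freeness under (a). They left the asymptotic profile under (b) as an open problem.

Our purpose is to replace these sufficient conditions by necessary and sufficient ones, and to settle the two questions just mentioned. The condition for stability turns out to be the global solvability of a limit system of ordinary differential equations. It is thus an analogue of the weak null condition of Lindblad--Rodnianski \cite{lr}. General results of this type for Schr\"odinger systems (Katayama--Sakoda \cite{kasa}; see also Masaki--Uriya \cite{mu}) and for wave equations (Keir \cite{keir}) assume that the solutions of the limit system are bounded. Here they may grow exponentially. Then $\|Ju(t)\|_{L^\infty}$ decays more slowly than $1/t$, and the usual energy inequality gives no polynomial bound. Overcoming this is the main point of our existence proof.

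\section{Main results}

From now on $m_2=2m_1>0$. Write the quadratic part of $F_j$ as $Q_j(v)=B_j(v,v)$, with $B_j$ symmetric and extended bilinearly to $\C^8$. Let
$$\HH=\{\omega=(\omega_0,\omega')\in\R\times\R^2:\ \omega_0^2-|\omega'|^2=1\},\qquad \HH_+=\HH\cap\{\omega_0>0\}.$$
Let $E_k(\omega)\in\C^8$ have the entries $(1,im_k\omega)$ in the places of $(u_k,\pa u_k)$, and zeros elsewhere. The functions of \cite{ks} and their product are
$$\Phi_1(\omega)=\tfrac12B_1(\overline{E_1},E_2),\qquad \Phi_2(\omega)=\tfrac14B_2(E_1,E_1),\qquad P=\Phi_1\Phi_2 .$$
Each $\Phi_j$ is a polynomial of degree at most two, and $\Phi_j(-\omega)=\overline{\Phi_j(\omega)}$. We introduce two conditions:
\begin{quote}
(c) $\Phi_1(\omega)\Phi_2(\omega)\in[0,\infty)$ for all $\omega\in\HH$.
\end{quote}
\begin{quote}
(d) The condition (c) holds, and on each compact subset of $\HH$ we have $C^{-1}|\Phi_1|\le|\Phi_2|\le C|\Phi_1|$ for some $C>0$.
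\end{quote}
Each of (a) and (b) implies (d). Let $\mathcal S$ be the Schwartz space, and put $\|f\|_{H^{k,k}}=\sum_{|L|\le k}\|\jb x^k\pa^Lf\|_{L^2}$, where $\jb x=(1+|x|^2)^{1/2}$.

\begin{thm}\label{thm1}
Assume {\rm(c)}. There are an integer $s_0$ and constants $\eps_0,C>0$ with the following property. If $f,g\in\mathcal S$ and $\|f\|_{H^{s_0,s_0}}+\|g\|_{H^{s_0,s_0}}\le\eps\le\eps_0$, then (\ref{eq})--(\ref{data}) has a unique global smooth solution, and
\begin{equation}\label{almost}
\|Ju(t)\|_{L^p}\le C\eps(1+|t|)^{-(1-2/p)+C\eps},\qquad 2\le p\le\infty .
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Assume that {\rm(c)} fails. There are $c_0>0$ and a sequence of data $(f^k,g^k)\in C_0^\infty$, tending to $0$ in $\mathcal S$, with the following properties.

{\rm(i)} Each corresponding solution satisfies $\|Ju(t)\|_{L^\infty}\ge c_0$ at some time $t>0$ of its interval of existence.

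{\rm(ii)} There is a smooth $\widetilde F$, equal to $F$ near the origin, such that each of these data leads to finite time blow-up when $F$ is replaced by $\widetilde F$.
\end{thm}

\begin{cor}
The condition {\rm(c)} is equivalent to each of the following statements.

{\rm(i)} For every $c>0$, all data in some neighborhood of $0$ in $\mathcal S$ give global solutions with $|Ju|\le c$.

{\rm(ii)} For every nonlinearity with quadratic part $Q$, all data in some neighborhood of $0$ in $\mathcal S$ give global solutions.
\end{cor}

The next theorem shows that the conclusion of \cite[Theorem 2.1]{ks} holds if and only if (d) does.

\begin{thm}\label{thm3}
{\rm(i)} Under {\rm(d)}, Theorem \ref{thm1} holds with (\ref{free}) in place of (\ref{almost}).

{\rm(ii)} If {\rm(c)} holds and {\rm(d)} fails, there are $f,g\in C_0^\infty$ such that, for every sufficiently small $\eps>0$, the solution with data $\eps(f,g)$ satisfies $\limsup_{t\to\infty}t\|u(t)\|_{L^\infty}=\infty$.

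{\rm(iii)} If {\rm(c)} fails, there are $f,g\in C_0^\infty$ with the following property. For any $C$ and all sufficiently small $\eps>0$, there is no global solution with data $\eps(f,g)$ which satisfies (\ref{free}) for $p=\infty$.
\end{thm}

For $|x|<t$ put $\tau=\sqrt{t^2-|x|^2}$ and $\omega=\pa\tau=(t,-x)/\tau\in\HH_+$. Let $\cD=\{t>|x|,\ \tau\ge1\}$. The limit system, in which $\omega$ is a parameter, is
\begin{equation}\label{lim}
i\pa_sA=\cN(A),\qquad \cN(A)=\bigl(m_1^{-1}\Phi_1\overline{A_1}A_2,\ m_2^{-1}\Phi_2A_1^2\bigr).
\end{equation}
With $\hat f(\xi)=(2\pi)^{-1}\int e^{-ix\cdot\xi}f\,dx$, set
$$a_j(\omega)=\hat g_j(m_j\omega')+im_j\omega_0\hat f_j(m_j\omega').$$
We call $u$ asymptotically free if $\|J(u-u^+)(t)\|_{L^2}\to0$ as $t\to\infty$ for some free solution $u^+$ of finite energy.

\begin{thm}\label{thm4}
Assume {\rm(c)} and let $u$ be as in Theorem \ref{thm1}.

{\rm(i)} There is a continuous solution $A(s,\omega)$ of (\ref{lim}) on $[0,\infty)\times\HH_+$ such that
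\begin{equation}\label{asym}
Ju=\frac1\tau\sum_{k=1}^2\Real\bigl(A_k(\log\tau,\omega)e^{im_k\tau}E_k(\omega)\bigr)+O(\eps t^{-4/3})\quad\text{in }\cD .
\end{equation}
For $t\ge0$ and outside $\cD$, we have $Ju=O(\eps\jb{t+|x|}^{-3/2})$.

{\rm(ii)} For data $\eps(f,g)$ with $f,g$ fixed, $\eps^{-1}A(0,\cdot)\to a$ locally uniformly as $\eps\to0$. If $\Real(\Phi_1\overline{a_1}^2a_2)$ or $\Real(\Phi_2a_1^2\overline{a_2})$ is not identically zero, then $u$ is not asymptotically free for any sufficiently small $\eps>0$. Such $f,g\in C_0^\infty$ exist unless {\rm(a)} holds.
\end{thm}

\begin{rmk}
The pair $F=(u_1\pa_1u_2,\,-u_1\pa_1u_1)$ satisfies (d), but neither (a) nor (b). The pair $(u_1u_2,\,-(\pa_1u_1)^2)$ satisfies (c), but not (d). The pair $(u_1u_2,\,-u_1^2)$ violates (c).
\end{rmk}

\begin{rmk}
Theorem \ref{thm2} (ii) cannot hold with $\widetilde F=F$ in general. Indeed, if $F$ has compact support, the energy and Gagliardo--Nirenberg inequalities show that all solutions are global. The data in Theorem \ref{thm2} are not multiples of one fixed pair. We do not treat quasilinear systems.
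\end{rmk}

The paper is arranged as follows. Sections 3 and 4 give pointwise estimates and reduce (\ref{eq}) to a perturbation of (\ref{lim}) along rays, following \cite{kl,dfx,ks}. Section 5 contains the key energy inequality. It combines a time-dependent symmetrizer with Shatah's normal form \cite{sh}, used as a correction of the energy as in \cite{hitw}. Section 6 treats the limit system. Theorem \ref{thm1} is proved in Section 7, Theorems \ref{thm3} and \ref{thm4} in Section 8, and Theorem \ref{thm2} in Section 9. The constants in $\lesssim$ and $O(\cdot)$, and those denoted by $C$, are independent of $\eps$, $T$ and the parameter $\kappa$ below.

\section{Commuting vector fields and pointwise estimates}

Since (c) and (d) are invariant under time reversal, we consider $t\ge0$. By the classical local theory, Schwartz data give a unique maximal smooth solution, which continues as long as $\|Ju(t)\|_{L^\infty}$ stays bounded.

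Let $\Gamma_j=t\pa_j+x_j\pa_t$ for $j=1,2$, and $\Gamma_3=x_1\pa_2-x_2\pa_1$. Let $Z^I$ denote a product of $|I|$ fields among the $\pa_a$ and $\Gamma_j$. Put
$$|w|_k=\sum_{|I|\le k}|JZ^Iw|,\qquad \|w\|_k=\bigl\||w|_k\bigr\|_{L^2(\R^2)},\qquad |w|_{-1}=0.$$
If $w=Z^Iu$ with $|I|=k$, and $|u|_{[k/2]}\le1$, then
\begin{gather}
(\Box+m_j^2)w_j=2\lambda B_j(Ju,Jw)+h_j,\label{lin}\\
|h|\lesssim|u|_{[k/2]}|u|_{k-1}+|u|_{[k/2]}^2|u|_k,\label{h}
\end{gather}
where $\lambda=1/2$ for $k=0$ and $\lambda=1$ for $k\ge1$.

We use Georgiev's decay estimate \cite{geo}. The form below follows from the statement in \cite[Lemma 3.2]{kos} by summing over the dyadic blocks.

\begin{lem}\label{geo}
If $m>0$ and $(\Box+m^2)w=h$, then
$$\jb{t+|x|}|w(t,x)|\lesssim\log(2+t)\sum_{|I|\le4}\sup_{0\le t'\le t}\|\jb{t'+|\cdot|}Z^Ih(t')\|_{L^2}+\sum_{|I|\le5}\|\jb\cdot^2Z^Iw(0)\|_{L^2}.$$
\end{lem}

Fix an integer $\nu\ge8$, and set
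$$n=4\nu+12,\quad N=2n,\quad s_0=N+3,\quad\delta=10^{-3}.$$
For a solution on $[0,T)$ whose data have $H^{s_0,s_0}$ norm at most $\eps$, define
$$M(T)=\sup_{0\le t<T}\jb t^{-\delta}\Bigl(\|u(t)\|_N+\sup_x\jb{t+|x|}|u(t,x)|_n\Bigr).$$
In Sections 3--6 we assume that $t<T$, that $\eps$ is small, and that
\begin{equation}\label{boot}
M(T)\le\eps^{1/2}.
\end{equation}

\begin{lem}
We have
\begin{align}
|u|_{N-5}&\lesssim\eps\jb{t+|x|}^{-1}\jb t^{3\delta}&&\text{everywhere},\label{p1}\\
|u|_{n+3}&\lesssim\eps\omega_0^{-\nu-1}\tau^{-1+3\delta}&&\text{in }\cD,\label{p2}\\
|u|_n&\lesssim\eps\jb{t+|x|}^{-3/2}&&\text{outside }\cD.\label{p3}
\end{align}
\end{lem}

\begin{proof}
For $|I|\le N$ we have $\|\jb{t+|\cdot|}Z^IF\|_{L^2}\lesssim\eps\jb t^{2\delta}$. So Lemma \ref{geo} gives (\ref{p1}).

Let $r=|x|\ge\max(t/2,1)$. Using $r\pa_t+t\pa_r=\sum_{j=1}^2(x_j/r)\Gamma_j$ twice, and $\Delta=\pa_r^2+r^{-1}\pa_r+r^{-2}\Gamma_3^2$, we get
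\begin{equation}\label{ell}
m_j^2w_j-(1-t^2/r^2)\pa_r^2w_j=(\Box+m_j^2)w_j+O(r^{-1}|w|_1).
\end{equation}
In $\cD\cap\{\omega_0\ge2\}$ we have $|1-t^2/r^2|\lesssim\omega_0^{-2}$ and $t\ge\omega_0$. Applying (\ref{ell}) to $w=Z^Iu$ with $|I|\le k+1$ gives
$$|u|_k\lesssim(\omega_0^{-2}+t^{-1+3\delta})|u|_{k+2}\lesssim\omega_0^{-1/2}|u|_{k+2},\qquad k+2\le N-5 .$$
We iterate this $2\nu+2$ times and use (\ref{p1}) to obtain (\ref{p2}). For $\omega_0\le2$, (\ref{p2}) follows directly from (\ref{p1}).

For (\ref{p3}), take $w=Z^Iu$ with $|I|\le n+1$. By (\ref{p1}) we may assume that $r\ge R_0$ with a large constant $R_0$. The right side of (\ref{ell}) is $O(\eps r^{-3/2})$. If $r\le t$ and $\tau<1$, then $|1-t^2/r^2|\le r^{-2}$, and (\ref{p3}) follows.

On $r\ge\max(t,R_0)$, the operator $m_j^2-(1-t^2/r^2)\pa_r^2$ applied to $C\eps r^{-3/2}\pm w_j$ is positive when $C$ is large. These two functions tend to zero as $r\to\infty$. Hence they have no negative minimum in the interior, nor at $r=t$, where the coefficient of $\pa_r^2$ vanishes. If $t<R_0$, they are positive at $r=R_0$ by (\ref{p1}). So they are nonnegative, which proves (\ref{p3}).
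\end{proof}

\section{The leading part of the nonlinearity}

In $\cD$ we use the coordinates $(\tau,\omega)$, so that $t=\tau\omega_0$. The fields $\Gamma_j$ commute with $\tau$ and $\pa_\tau$, and
\begin{equation}\label{hyp}
\begin{gathered}
\tau\Box w=\pa_\tau^2(\tau w)-\tau^{-1}(\Gamma_1^2+\Gamma_2^2-\Gamma_3^2)w,\\
\pa_aw=\omega_a\pa_\tau w+O(\omega_0\tau^{-1}|\Gamma w|).
\end{gathered}
\end{equation}
We write $O_*(\tau^{-b})$ for a quantity bounded by $C\eps\omega_0^{-\nu}\tau^{-b}$. For $w=Z^Iu$ with $|I|\le n$, define
$$\alpha_j[w]=e^{-im_j\tau}\Bigl(1+\frac{1}{im_j}\pa_\tau\Bigr)(\tau w_j),\qquad\alpha=\alpha[u].$$
Then
\begin{equation}\label{dal}
i\pa_\tau\alpha_j[w]=m_j^{-1}e^{-im_j\tau}(\pa_\tau^2+m_j^2)(\tau w_j).
\end{equation}
From (\ref{p2}), (\ref{hyp}) and (\ref{dal}) we obtain
\begin{gather}
\alpha[w]=O_*(\tau^{3\delta}),\qquad\pa_\tau\alpha[w]=O_*(\tau^{-1+6\delta}),\label{al}\\
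Jw=\frac1\tau\sum_k\Real\bigl(\alpha_k[w]e^{im_k\tau}E_k\bigr)+O_*(\tau^{-2+3\delta}).\label{rep}
\end{gather}
The real differential of $\cN$ is
$$\cN'(A)\gamma=\bigl(m_1^{-1}\Phi_1(\overline{A_1}\gamma_2+A_2\overline{\gamma_1}),\ 2m_2^{-1}\Phi_2A_1\gamma_1\bigr).$$

\begin{lem}\label{avg}
For $w=Z^Iu$ with $|I|=k\le n$, there is a smooth function $\beta[w]=\alpha[w]+O_*(\tau^{-1/2})$ such that, with $\beta=\beta[u]$,
\begin{equation}\label{odew}
i\tau\pa_\tau\beta[w]=\lambda\cN'(\beta)\beta[w]+O(\tau^2|u|_{k-1}^2)+O_*(\tau^{-1/2}).
\end{equation}
In particular,
\begin{equation}\label{odeu}
i\tau\pa_\tau\beta=\cN(\beta)+O_*(\tau^{-1/2}).
\end{equation}
\end{lem}

\begin{proof}
Insert (\ref{lin}), (\ref{hyp}) and (\ref{rep}) in (\ref{dal}). Up to $O(\tau|u|_{k-1}^2)+O_*(\tau^{-2+9\delta})$, the result is a sum of terms $\tau^{-1}e^{iqm_1\tau}c(\omega)\Pi$. Here $q\in\mathbb Z$, $c(\omega)=O(\omega_0^2)$, and $\Pi$ is the product of a component of $\alpha$ or $\overline\alpha$ with a component of $\alpha[w]$ or $\overline{\alpha[w]}$.

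By the definition of $\Phi_j$, the terms with $q=0$ add up to $\lambda\tau^{-1}\cN'(\alpha)\alpha[w]$. By (\ref{al}), a term with $q\ne0$ equals
$$\pa_\tau\Bigl(\frac{e^{iqm_1\tau}c(\omega)\Pi}{iqm_1\tau}\Bigr)+O_*(\tau^{-2+9\delta}),$$
and the function in parentheses is $O_*(\tau^{-1+6\delta})$. We absorb these functions in $\alpha[w]$ to define $\beta[w]$. Replacing $\alpha,\alpha[w]$ by $\beta,\beta[w]$ in the terms with $q=0$ costs another $O_*(\tau^{-2+9\delta})$.
\end{proof}

\section{An energy inequality}

For $\kappa\in[\eps,1]$ and $t\ge1$, put
$$\Psi_j=\bigl(|\Phi_j|^2+\omega_0^4t^{-2\kappa}\bigr)^{1/2},\qquad\theta=(\Psi_2/\Psi_1)^{1/2},\qquad G=(\Psi_1\Psi_2)^{1/2}.$$
These are functions of $(t,\omega)$, and
\begin{equation}\label{theta}
\begin{gathered}
\theta^{\pm1}\lesssim t^{\kappa/2},\qquad|t\pa_t\theta|\le\kappa\theta,\\
\theta|\Phi_1|+\theta^{-1}|\Phi_2|\le2G\lesssim|P|^{1/2}+\omega_0^2t^{-\kappa/2}.
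\end{gathered}
\end{equation}
Define
$$Y_\kappa(T)=\sup_{\cD\cap\{t<T\}}\bigl(G|\beta_1|+|\Phi_1\beta_2|\bigr).$$
The aim of this section is the following lemma. Its hypothesis does not require $\beta$ to be bounded.

\begin{lem}\label{energy}
There is $\kappa_0>0$ such that, if $\eps\le\kappa\le\kappa_0$ and $Y_\kappa(T)\le\kappa$, then every real finite energy solution of (\ref{lin}) with $0\le\lambda\le1$ satisfies
$$\|Jw(t)\|_{L^2}\lesssim t^{C\kappa}\Bigl(\|Jw(1)\|_{L^2}+\int_1^t\|h(t')\|_{L^2}dt'\Bigr),\qquad1\le t<T.$$
\end{lem}

We need three auxiliary lemmas. Let $D=-i\nabla$, $\Lambda_j(\xi)=(m_j^2+|\xi|^2)^{1/2}$ and $U_j=(\pa_t+i\Lambda_j(D))u_j$. Fix $\sigma=1/40$ and a real $\chi\in C_0^\infty(\R^2)$ equal to $1$ on the unit disc.

For signs $\iota,\iota'$ and indices $j,k,l$, consider
$$\varphi(\eta,\zeta)=\iota\Lambda_l(\eta)+\iota'\Lambda_k(\zeta)-\Lambda_j(\eta+\zeta).$$
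We call $(j;l,\iota;k,\iota')$ resonant if $\iota m_l+\iota'm_k=m_j$. The resonant cases are
\begin{equation}\label{cases}
(2;1,+;1,+),\qquad(1;1,-;2,+),\qquad(1;2,+;1,-).
\end{equation}
In these cases put $z=\zeta-\iota'm_k\eta/(\iota m_l)$.

\begin{lem}\label{phase}
We have $|\varphi|\gtrsim\jb\eta^{-3}\min(1,|z|^2)$ in the resonant cases, and $|\varphi|\gtrsim\jb\eta^{-1}$ in the others.
\end{lem}

\begin{proof}
Suppose that $|\zeta|\ge C\jb\eta$ with $C$ large. If $\iota'=-$, then $|\varphi|\gtrsim1$. If $\iota'=+$, then
$$|\varphi|\ge\Lambda_l(\eta)-|\eta|-2m_2^2/|\zeta|\gtrsim\jb\eta^{-1}.$$

Now let $|\zeta|\le C\jb\eta$. The case $\iota=\iota'=-$ is trivial. Otherwise
$$\pm\varphi=\Lambda_a(\xi)+\Lambda_b(\xi')-\Lambda_c(\xi+\xi'),$$
where $(a,b,c)$ is a permutation of $(j,k,l)$ and $\xi,\xi'=O(\jb\eta)$. In the non-resonant cases $m_a+m_b>m_c$, and the claim follows from
$$\Lambda_a(\xi)+\Lambda_b(\xi')\ge\bigl((m_a+m_b)^2+|\xi+\xi'|^2\bigr)^{1/2}.$$
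In the resonant cases $\pm\varphi=\Lambda_1(\xi)+\Lambda_1(\xi')-2\Lambda_1(\frac{\xi+\xi'}2)$, and $|\xi-\xi'|$ is $|z|$ or $2|z|$. It remains to use $\nabla^2\Lambda_1\ge m_1^2\Lambda_1^{-3}$.
\end{proof}

Choose a real $\pi_0\in C_0^\infty(\R^2)$ such that $\pi_q=\pi_0(\cdot-q)$ satisfies $\sum_{q\in\mathbb Z^2}\pi_q^2=1$. Put $[v]=\sup_q\jb q^{15}\|\pi_q(D)v\|_{L^\infty}$. By (\ref{p1}),
\begin{equation}\label{br}
[U_l]\lesssim\eps t^{-1+3\delta},\qquad[F_l(Ju)]\lesssim\eps t^{-2+6\delta}.
\end{equation}
Let $T_a(v,V)=(2\pi)^{-2}\iint e^{ix\cdot(\eta+\zeta)}a(\eta,\zeta)\hat v(\eta)\hat V(\zeta)\,d\eta\, d\zeta$.

\begin{lem}\label{bil}
If $|\pa^L_{\eta,\zeta}a|\le\jb\eta^{12}$ for $|L|\le3$, then $\|T_a(v,V)\|_{L^2}\lesssim[v]\|V\|_{L^2}$.
\end{lem}

\begin{proof}
The symbol $a_{qq'}=a\,\pi_q(\eta)\pi_{q'}(\zeta)$ has $H^3(\R^4)$ norm $O(\jb q^{12})$. Hence its inverse Fourier transform has $L^1$ norm $O(\jb q^{12})$, and
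$$\|T_{a_{qq'}}(\pi_q(D)v,\pi_{q'}(D)V)\|_{L^2}\lesssim\jb q^{-3}[v]\,\|\pi_{q'}(D)V\|_{L^2}.$$
This function has frequencies in $q+q'+O(1)$. We sum in $q'$ by orthogonality, and then in $q$.
\end{proof}

\begin{lem}\label{mult}
If $|\pa^Lc(\xi)|\le1$ for $|L|\le6$, then for $t\ge1$
$$\|c(D)U_l(t)\|_{L^\infty}\lesssim t^{-1}\sup_{\omega_0\le t}\omega_0^2\bigl|c(m_l\omega')\beta_l(t/\omega_0,\omega)\bigr|+\eps t^{-1-\sigma/2}.$$
\end{lem}

\begin{proof}
By (\ref{br}) we may assume that $t$ is large. Put $c_1=c\,\chi(\cdot/t^\sigma)$. The contribution of $c-c_1$ is $O(t^{-\sigma}[U_l])$, which is admissible. The kernels of $c_1(D)$ and $(c_1\Lambda_l)(D)$ are $O(t^{3\sigma}\jb y^{-6})$.

Fix $x$. If $(t,x)\in\cD$ and $\omega_0\le t^{1/4}$, let $q=\tau^{-1}e^{im_l\tau}\alpha_l$ and $\xi_0=m_l\omega'$, both evaluated at $(t,x)$. Otherwise let $q=0$ and $\xi_0=0$. We claim that, for $|y|\le t^{1/8}$,
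\begin{equation}\label{plane}
(u_l,\pa_tu_l)(t,x+y)=\Real\bigl(qe^{i\xi_0\cdot y}(1,i\Lambda_l(\xi_0))\bigr)+O(\eps t^{-3/2}).
\end{equation}
Note that $\omega_0^{-2}=1-|x|^2/t^2$ varies by $O(t^{-7/8})$ on this disc. In the second case, (\ref{plane}) therefore follows from (\ref{p2}) and (\ref{p3}). In the first case, $\omega_0$ is comparable to its central value on the disc, and
$$\nabla\tau=\omega',\qquad|\nabla\omega|\lesssim\omega_0^3/t,\qquad\nabla\alpha=\omega_0\,O_*(\tau^{-1+6\delta}),$$
by (\ref{hyp}), (\ref{al}) and $\Gamma\alpha=\alpha[\Gamma u]$. Taylor expansion in (\ref{rep}) then gives an error $O(\eps\jb y^2t^{-2+6\delta})$, since $\nu\ge8$. This proves (\ref{plane}).

For $|y|\ge t^{1/8}$, the left side of (\ref{plane}) and the plane wave are both $O(\eps t^{-1+3\delta})$. Integrating against the kernels, we get
$$c_1(D)U_l(t,x)=ic_1(\xi_0)\Lambda_l(\xi_0)q+O(\eps t^{-3/2+3\sigma+3\delta}).$$
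Finally, in the first case $\Lambda_l(\xi_0)|q|=m_l\omega_0^2|\alpha_l|/t$, and $\omega_0^2|\alpha-\beta|\lesssim\eps t^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Put $W_j=(\pa_t+i\Lambda_j(D))w_j$, and write $W^+=W$, $W^-=\overline W$, and similarly for other functions. Then $(\pa_t-i\Lambda_j(D))W_j$ equals the right side of (\ref{lin}). Moreover $Jw=\sum_{k,\iota}e_k^\iota(D)W_k^\iota$, where the entries of $e_k^\iota(\xi)$ in the places of $(w_k,\pa w_k)$ are
$$\frac{\iota}{2i\Lambda_k(\xi)}\bigl(1,\ i\iota\Lambda_k(\xi),\ i\xi\bigr).$$
Hence $B_j(Ju,Jw)$ is the sum of the terms $T_b(U_l^\iota,W_k^{\iota'})$ with $b=B_j(e_l^\iota(\eta),e_k^{\iota'}(\zeta))$. These symbols are bounded together with all their derivatives.

With $\omega(\xi)=(\jb\xi,\xi)$, define
$$\Theta_1(t,\xi)=\theta(t,\omega(\xi/m_1))^{1/2},\qquad\Theta_2(t,\xi)=\theta(t,\omega(\xi/m_2))^{-1/2}.$$
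The functions $\Phi_j/\omega_0^2$ are bounded, with bounded derivatives in $\omega'$. So $\Theta_j^{\pm1}$, $t\pa_t\Theta_j$ and their $\xi$-derivatives of order at most $7$ are $O(t^{C\kappa})$. Let $V_j=\Theta_j(t,D)W_j$ and $\mathcal E_0=\sum_j\|V_j\|_{L^2}^2$. By (\ref{theta}),
\begin{equation}\label{dE}
\mathcal E_0'=4\lambda\Real\sum\bigl(T_{\tilde b}(U_l^\iota,W_k^{\iota'}),W_j\bigr)_{L^2}+O\Bigl(\frac\kappa t\mathcal E_0+t^{C\kappa}\|h\|_{L^2}\mathcal E_0^{1/2}\Bigr),
\end{equation}
where $\tilde b=\Theta_j(t,\eta+\zeta)^2b$. Put $\chi_*=\chi(t^\sigma z)$ in the resonant cases and $\chi_*=0$ in the others. We split $\tilde b=(1-\chi_*)\tilde b+\chi_*\tilde b$.

\smallskip\noindent{\it The part away from resonance.}
Let $a=(1-\chi_*)\tilde b/(i\varphi)$ and
$$\mathcal C=4\lambda\Real\sum\bigl(T_a(U_l^\iota,W_k^{\iota'}),W_j\bigr)_{L^2}.$$
All derivatives of $\varphi$ of positive order are bounded. By Lemma \ref{phase}, the derivatives of $a$ and $t\pa_ta$ of order at most $3$ are $O(t^{8\sigma+C\kappa}\jb\eta^{12})$. For small $\kappa_0$, Lemma \ref{bil} and (\ref{br}) give $|\mathcal C|\lesssim\eps t^{-1/2}\mathcal E_0$.

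Differentiate $\mathcal C$ in $t$. The linear parts of the equations for $U$ and $W$ produce the factor $i\varphi$. They thus reproduce exactly the contribution of $(1-\chi_*)\tilde b$ to (\ref{dE}). Each remaining term contains $\pa_ta$, or $F_l$ in place of $U_l^\iota$, or the right side of (\ref{lin}) in place of a factor $W$. By Lemma \ref{bil}, (\ref{br}) and (\ref{p1}), their sum is
$$O\bigl(\eps t^{-3/2}\mathcal E_0+\|h\|_{L^2}\mathcal E_0^{1/2}\bigr).$$

\smallskip\noindent{\it The part near resonance.}
These terms are $(T_{\chi_*\tilde a}(U_l^\iota,V_k^{\iota'}),V_j)_{L^2}$, where
$$\tilde a=\frac{\Theta_j(t,\eta+\zeta)}{\Theta_k(t,\iota'\zeta)}\,b(\eta,\zeta)=c(t,\eta)+z\cdot a'(t,\eta,\zeta)$$
and $c$ is the value of $\tilde a$ at $z=0$. By Taylor's formula, the derivatives of $c$ and $a'$ of order at most $6$ are $O(t^{C\kappa})$.

The functions $\chi(t^\sigma z)$ and $t^\sigma z\chi(t^\sigma z)$ are superpositions of exponentials $e^{iy\cdot z}$ with total mass independent of $t$. Multiplying a symbol by $e^{iy\cdot z}$ only translates the two arguments of the bilinear operator. We use H\"older's inequality for $c$ and Lemma \ref{bil} for $a'$. This bounds the term by
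$$C\bigl(\|c(t,D)U_l^\iota\|_{L^\infty}+t^{-\sigma+C\kappa}[U_l]\bigr)\mathcal E_0 .$$

At $z=0$ we have $\iota\eta/m_l=\iota'\zeta/m_k=(\eta+\zeta)/m_j$. Call this vector $\omega'$. Then $e_l^\iota(\eta)=\iota(2im_l\omega_0)^{-1}E_l^\iota(\omega)$, and similarly for $e_k^{\iota'}(\zeta)$. In the three cases (\ref{cases}), $c$ is therefore a constant multiple of
$$\omega_0^{-2}\theta^{-1}\Phi_2,\qquad\omega_0^{-2}\theta\,\Phi_1,\qquad\omega_0^{-2}\Phi_1,$$
and it acts on $U_1$, $\overline{U_1}$, $U_2$, respectively. By Lemma \ref{mult} (after conjugation in the second case) and (\ref{theta}),
$$\|c(t,D)U_l^\iota\|_{L^\infty}\lesssim t^{-1}Y_\kappa(T)+\eps t^{-1-\sigma/2+C\kappa}.$$
For small $\kappa_0$, the part near resonance is thus $O(\kappa t^{-1}\mathcal E_0)$.

\smallskip
Consequently $\mathcal E=\mathcal E_0-\mathcal C$ is comparable to $\mathcal E_0$, and
$$\mathcal E'\le C\kappa t^{-1}\mathcal E+Ct^{C\kappa}\|h\|_{L^2}\mathcal E^{1/2}.$$
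Gronwall's inequality and $\Theta_j^{\pm1}\lesssim t^{\kappa/4}$ finish the proof.
\end{proof}

\section{A lemma on ODE}

Put $|\gamma|_\theta^2=\theta|\gamma_1|^2+\theta^{-1}|\gamma_2|^2$. By (\ref{theta}), for all $A,\gamma\in\C^2$,
\begin{equation}\label{Nprime}
|\cN'(A)\gamma|_\theta\lesssim\bigl(G|A_1|+|\Phi_1A_2|\bigr)|\gamma|_\theta .
\end{equation}
For a solution of (\ref{lim}), the quantity $\Xi=\Phi_1\overline{A_1}^2A_2$ satisfies
\begin{equation}\label{Xi}
\pa_s|A_1|^2=\frac2{m_1}\Imag\Xi,\qquad\pa_s\Xi=\frac{2i}{m_1}|A_1|^2|\Phi_1A_2|^2-\frac i{m_2}P|A_1|^4 .
\end{equation}
If $P\ge0$, direct differentiation shows that
$$\rho(A)=\Bigl(\frac P{m_2}|A_1|^2+\frac1{m_1}|\Phi_1A_2|^2\Bigr)^{1/2},\qquad\Real\Xi,\qquad\Real(\Phi_2A_1^2\overline{A_2})$$
are conserved. In particular $|\pa_sA_1|\lesssim\rho|A_1|$, so all solutions of (\ref{lim}) are then global.

\begin{lem}\label{ode}
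Assume {\rm(c)}. There are constants $C_0,K\ge1$ such that, for small $\eps$,
$$\rho(\beta)\lesssim\eps,\qquad|\beta_1|\lesssim\eps\omega_0^{-\nu}\tau^{C_0\eps},\qquad Y_{K\eps}(T)\le K\eps .$$
If {\rm(d)} holds and $\nu$ is large enough, then $\omega_0^2|\beta|\lesssim\eps$.
\end{lem}

\begin{proof}
The function $\rho$ is a seminorm with $\rho(A)\lesssim\omega_0^2|A|$, and it is conserved by (\ref{lim}). Since $\beta(1,\omega)=O_*(1)$, integrating (\ref{odeu}) gives $\rho(\beta)\lesssim\eps$. Hence $\tau\pa_\tau|\beta_1|\le C_0\eps|\beta_1|+O_*(\tau^{-1/2})$, which gives the second estimate. If $\kappa\ge2C_0\eps$, then (\ref{theta}) yields
$$G|\beta_1|+|\Phi_1\beta_2|\lesssim\rho(\beta)+\omega_0^2t^{-\kappa/2}|\beta_1|\lesssim\eps,$$
with a constant independent of $\kappa$. So the third estimate holds for a large $K$. We take $K\ge4C_0$.

Assume (d). The best constant in (d) on $\{|\omega_0|\le R\}$ is a finite semialgebraic function of $R$, unless (a) holds. It is therefore $O(R^{\nu_0})$ for some $\nu_0$ \cite[Section 2.6]{bcr}. Where $\Phi_1\ne0$, the conserved norm $\rho/|\Phi_1|$ is comparable to the Euclidean norm within a factor $C\omega_0^{\nu_0/2}$. Where $\Phi_1=0$, we have $\cN=0$. In both cases (\ref{odeu}) gives $|\beta|\lesssim\eps\omega_0^{\nu_0-\nu}$. It suffices to take $\nu\ge\nu_0+2$.
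\end{proof}

\section{A priori estimate}

The following lemma needs no structural condition.

\begin{lem}\label{apriori}
If $\kappa_0$ is small, $\eps\le\kappa\le\kappa_0$, $M(T)\le\eps^{1/2}$ and $Y_\kappa(T)\le\kappa$, then
\begin{equation}\label{imp}
\|u(t)\|_N+\sup_x\jb{t+|x|}|u(t,x)|_n\lesssim\eps\jb t^{C\kappa},\qquad0\le t<T.
\end{equation}
In particular $M(T)\le C_1\eps$, with $C_1$ independent of $T$.
\end{lem}

\begin{proof}
We first show by induction on $k\le n$ that $t|u|_k\lesssim\eps t^{C_k\kappa}$ in $\cD$. The claim is empty for $k=-1$. Let $w=Z^Iu$ with $|I|=k$. Along a ray we have $\tau\pa_\tau=t\pa_t$. So (\ref{odew}), (\ref{theta}), (\ref{Nprime}) and the induction hypothesis give
$$\tau\pa_\tau|\beta[w]|_\theta\lesssim\kappa|\beta[w]|_\theta+\omega_0^{-2}t^{C\kappa}\bigl(\eps^2+\eps\tau^{-1/2}\bigr).$$
We have $\beta[w](1,\omega)=O_*(1)$. Since $\eps\le\kappa$, we also have $\eps^2\int_1^\tau\tau'^{C\kappa-1}d\tau'\lesssim\eps\tau^{C\kappa}$. Hence $\omega_0^2|\beta[w]|\lesssim\eps t^{C\kappa}$, and (\ref{rep}) completes the induction. Together with (\ref{p3}), this proves the pointwise part of (\ref{imp}).

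For $t\le1$, the standard energy inequality gives $\|u(t)\|_N\lesssim\eps$. For $t\ge1$ and $k\le N$, the estimate (\ref{h}), the pointwise bound just proved and (\ref{boot}) give
$$\|h\|_{L^2}\lesssim\eps t^{-1+C\kappa}\|u\|_{k-1}+\eps t^{-3/2}.$$
By Lemma \ref{energy} and induction on $k$, we get $\|u(t)\|_k\lesssim\eps t^{C_k\kappa}$, using $\eps\le\kappa$ again. Finally we take $\kappa_0$ so small that $C\kappa_0\le\delta$ in (\ref{imp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Theorem \ref{thm3} {\rm(i)}]
Assume (c) and put $\kappa=K\eps$. For small $\eps$, Lemmas \ref{ode} and \ref{apriori} show that $M(T)\le\eps^{1/2}$ implies $M(T)\le C_1\eps\le\eps^{1/2}/2$. Also $M(T)\lesssim\eps$ for small $T$. By continuity the solution is global and satisfies (\ref{imp}). Interpolation between $L^2$ and $L^\infty$ gives (\ref{almost}).

Under (d), Lemma \ref{ode} and (\ref{rep}) give $|Ju|\lesssim\eps/t$ in $\cD$. We combine this with (\ref{p3}) and integrate in $x$ to obtain (\ref{free}).
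\end{proof}

\section{Asymptotic behavior}

We begin with two observations. Take data $\eps(f,g)$, normalized so that the $H^{s_0,s_0}$ norm of $(f,g)$ is at most $1$. Let $u^0$ be the free solution with data $(f,g)$. The local theory and the method of stationary phase give, locally uniformly in $\omega$,
\begin{equation}\label{init}
\lim_{\eps\to0}\eps^{-1}\alpha(\tau,\omega)=\alpha[u^0](\tau,\omega)\ \ (\tau\text{ fixed}),\qquad\lim_{\tau\to\infty}\alpha[u^0](\tau,\omega)=a(\omega).
\end{equation}
Next, at a given point $\omega^*$, the vector $a(\omega^*)$ can be given any direction in $\C^2$. To see this, take $f_j,g_j$ to be real multiples of an even $C_0^\infty$ function whose Fourier transform does not vanish at $m_j(\omega^*)'$.

\subsection{Proof of Theorem \ref{thm4}}

For $S\ge0$, let $A^S(s,\omega)$ solve (\ref{lim}) with $A^S(S,\omega)=\beta(e^S,\omega)$. By Lemma \ref{ode}, $\rho(A^S)\lesssim\eps$. Thus, with the same $C_0$ as there,
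$$|A_1^S(s)|\lesssim\eps\omega_0^{-\nu}e^{2C_0\eps S},\qquad0\le s\le S.$$
Evaluate $\theta$ and $G$ at $t=e^S$, with $\kappa=K\eps$. Then $G|A_1^S|+|\Phi_1A_2^S|\lesssim\eps$ on $[0,S]$. By (\ref{Nprime}), the flow of (\ref{lim}) linearized along $A^S$ has norm $O(e^{C\eps S})$ between any two times in $[0,S]$.

The derivative $\pa_SA^S$ solves this linearized equation. Its value at $s=S$ is $-i$ times the error term of (\ref{odeu}). Hence
$$|\pa_SA^S(s)|\lesssim\eps\omega_0^{-\nu}e^{-S/3},\qquad0\le s\le S.$$
So $A^S$ converges locally uniformly to a solution $A$ of (\ref{lim}), and
\begin{equation}\label{close}
\alpha(\tau,\omega)-A(\log\tau,\omega)=O_*(\tau^{-1/3}).
\end{equation}
Part (i) follows from (\ref{rep}) and (\ref{p3}).

For fixed $\tau$ we have $A(\log\tau)-A(0)=O(\eps^2)$, locally uniformly in $\omega$. We divide (\ref{close}) by $\eps$, let $\eps\to0$ and then $\tau\to\infty$. By (\ref{init}), this gives $\eps^{-1}A(0,\cdot)\to a$.

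Under the hypothesis of (ii), for small $\eps$ one of the conserved quantities $\Real\Xi$ and $\Real(\Phi_2A_1^2\overline{A_2})$ has no zero on some closed disc $\mathcal O\subset\HH_+$. Suppose that $u$ is asymptotically free. Approximate $u^+$ in the energy norm by a free solution $v$ with Schwartz data, and let $a^v$ be the corresponding function $a$. By (\ref{asym}), stationary phase and the change of variables $x\mapsto x/t$,
$$\|A(\log(t/\omega_0),\omega)-a^v(\omega)\|_{L^2(\mathcal O)}\lesssim\|J(u-v)(t)\|_{L^2}+o(1).$$
Hence $A(\log(t/\omega_0),\omega)$ converges in $L^2(\mathcal O)$ to some $A^\infty$ as $t\to\infty$.

By a diagonal argument there is a sequence $t_k\to\infty$ such that the convergence holds almost everywhere along $t_ke^{q}$, for every rational $q$. So $A^\infty(\omega)$ is an equilibrium of (\ref{lim}) for almost every $\omega\in\mathcal O$. Both conserved quantities vanish at equilibria, a contradiction. The last assertion of (ii) follows from the second observation above.\qed

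\subsection{Proof of Theorem \ref{thm3} (ii)}

Since $A(\log\tau,\omega)$ varies slowly compared with $e^{im_j\tau}$, the formula (\ref{asym}) gives
$$\limsup_{t\to\infty}t\|u_j(t)\|_{L^\infty}\ge\limsup_{s\to\infty}|A_j(s,\omega)|\qquad\text{for each }\omega\in\HH_+ .$$
We choose data for which the right side is unbounded in $\omega$, or infinite.

If $\Phi_1\equiv0$, then $\Phi_2\not\equiv0$. Choose data with $\Phi_2a_1\ne0$ at some point. There $A_2$ grows linearly in $s$.

If $\Phi_2\equiv0$, then $\Phi_1\not\equiv0$. Choose data with $\Real(\Phi_1\overline{a_1}^2a_2)\ne0$ at some point. There $\Phi_1A_2$ is a nonzero constant and $|A_1|^2\ge|\Real\Xi|/|\Phi_1A_2|>0$. By (\ref{Xi}), $\pa_s^2|A_1|^2=4m_1^{-2}|\Phi_1A_2|^2|A_1|^2$. So $|A_1|\to\infty$.

In the remaining case, $P>0$ on a dense subset of $\HH_+$. Since (d) fails, there are points $\omega^k\to\omega^*$ with $P(\omega^k)>0$ along which $|\Phi_1/\Phi_2|$ tends to $0$ or $\infty$. We may assume that $\Phi_1(\omega^k)/|\Phi_1(\omega^k)|\to e^{i\vartheta}$. Choose $a(\omega^*)$ to be a positive multiple of $(1,e^{-i\vartheta})$. For each small $\eps$ and all large $k$, we then have $\Real\Xi\ne0$ and $|A_j(0)|\gtrsim\eps$ at $\omega^k$.

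At such a point, (\ref{Xi}) shows that $X=P|A_1|^2/m_2\in[0,\rho^2]$ satisfies
\begin{equation}\label{elliptic}
\pa_s^2X=\frac2{m_1}X(2\rho^2-3X).
\end{equation}
Here $\pa_sX$ is bounded, and $\inf X>0$ because $|\Xi|\ge|\Real\Xi|>0$. Therefore $\liminf X\le2\rho^2/3\le\limsup X$. It follows that
$$\limsup_{s\to\infty}|A_1|^2\gtrsim\Bigl|\frac{\Phi_1}{\Phi_2}\Bigr||A_2(0)|^2,\qquad\limsup_{s\to\infty}|A_2|^2\gtrsim\Bigl|\frac{\Phi_2}{\Phi_1}\Bigr||A_1(0)|^2,$$
with constants depending only on $m_1$. Letting $k\to\infty$ completes the proof.\qed

\begin{rmk}
The equation (\ref{elliptic}) is solved by elliptic functions, as is classical in nonlinear optics \cite{abdp}. Where $P>0$, the system (\ref{lim}) rescales to the one for which Masaki--Uriya \cite{mu} give explicit formulas, including the phases.
\end{rmk}

\subsection{Proof of Theorem \ref{thm3} (iii)}

Take $\omega^*\in\HH_+$ with $P(\omega^*)=|P|e^{i\vartheta}\ne0$ and $0<\vartheta<2\pi$. Choose the data so that $y_0=\Real(e^{-i\vartheta/2}\Phi_1\overline{a_1}^2a_2)>0$ at $\omega^*$. Suppose that, along a sequence $\eps\to0$, the solutions are global and satisfy (\ref{free}) for $p=\infty$.

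As long as (\ref{boot}) holds, the formula (\ref{rep}) for $\pa_tu_j$ gives $\omega_0^2|\Imag(\alpha_je^{im_j\tau})|\lesssim\eps$. Compare this at $\tau$ and $\tau-\pi/(2m_j)$, using (\ref{al}). We get $\omega_0^2|\beta|\lesssim\eps$, and hence $Y_{\kappa_0}(T)\lesssim\eps$. By Lemma \ref{apriori} and continuity, (\ref{boot}) holds for every $T$, and $\beta=O(\eps)$ for all $\tau$.

Let $y(\tau)=\Real(e^{-i\vartheta/2}\Phi_1\overline{\beta_1}^2\beta_2)$ at $\omega^*$. By (\ref{odeu}) and (\ref{Xi}), there is $c>0$ such that
\begin{align*}
\tau y'&=\sin\frac\vartheta2\Bigl(\frac2{m_1}|\beta_1|^2|\Phi_1\beta_2|^2+\frac{|P|}{m_2}|\beta_1|^4\Bigr)+O(\eps^3\tau^{-1/2})\\
&\ge c|y|^{4/3}-C\eps^3\tau^{-1/2}.
\end{align*}
By (\ref{init}), for a large fixed $\tau_1$ and small $\eps$ we have $y(\tau_1)\ge\frac34y_0\eps^3$. Then $y\ge\frac12y_0\eps^3$ for all $\tau\ge\tau_1$, and so $y\to\infty$. This contradicts $\beta=O(\eps)$.\qed

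\section{Instability and blow-up}

We now prove Theorem \ref{thm2}. The starting point is a self-similar blow-up solution of (\ref{lim}); such solutions of the ODE appear in \cite{mu}. We correct it to an approximate solution of (\ref{eq}) of arbitrary order. We then solve (\ref{eq}) in both time directions from an intermediate time. The backward step is in the spirit of Merle \cite{me}. This section is independent of Sections 3--8, and the letters $n,k,T,K$ are free again.

\subsection{Approximate solutions}

We use the variables $t$ and $y=x/t$, and regard $\omega$ as a function of $y$. Put $\sD=\tau\pa_\tau$, which is $t\pa_t$ at fixed $y$. Fix a small disc, with center $y^*$ and closure in $\{|y|<1\}$, on whose closure $P\notin[0,\infty)$. On it define smooth functions $\mu$ (real), $b_1>0$ and $b_2\ne0$ by
$$\arg(\mu+i)+\arg(2\mu+i)=\arg P\in(0,2\pi),$$
$$b_1^2=\frac{m_1m_2(\mu+i)(2\mu+i)}{P},\qquad b_2=\frac{m_1(\mu+i)}{\Phi_1}.$$
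Then
\begin{equation}\label{bb}
\Phi_1b_1b_2=m_1(\mu+i)b_1,\qquad\Phi_2b_1^2=m_2(2\mu+i)b_2 .
\end{equation}
Take a smooth $\psi(y)$ supported in this disc, with $0\le\psi\le1$ and $\psi=1$ on a closed disc $\mathcal B$ centered at $y^*$. For small $\eps$ put $T=e^{1/\eps}$ and $T_0=(1-c)T$. Here the constant $c>0$ is so small that $y\in\mathcal B$ on the cone
$$\cK=\{T_0\le t\le T-1,\ |x-Ty^*|\le T-t\}.$$
We work on the union of
$$\Omega_1=\{1\le t\le T_0\},\qquad\Omega_2=\{T_0\le t\le T-1,\ y\in\mathcal B\}.$$
Put $d=t$ on $\Omega_1$ and $d=T-t$ on $\Omega_2$.

Let $\cA^n$ be the class of smooth functions $v$, depending on $\eps$ and vanishing for $y\notin\supp\psi$, such that
$$\Bigl|\Bigl(\frac dt\sD\Bigr)^k\pa_y^Lv\Bigr|\le C_{k,L,\eta}\begin{cases}\eps t^{-n+\eta}&\text{on }\Omega_1,\\ d^{-n+\eta}&\text{on }\Omega_2,\end{cases}$$
for all $k$, $L$ and $\eta>0$. Then $\cA^n\cA^{n'}\subset\cA^{n+n'}$. The Cartesian derivatives $\pa_a$ and multiplication by $1/t$ map $\cA^n$ into $\cA^{n+1}$. Define
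$$\varsigma=\frac{\eps\psi}{1-\eps\psi\log t},\qquad\phi=m_1\tau+\mu\log(1-\eps\psi\log t).$$
We have $\sD\varsigma=\varsigma^2$ and $\sD\phi=m_1\tau-\mu\varsigma$. On $\Omega_1$,
$$\varsigma\le1/\log(T/t)\lesssim1,\qquad(1-\eps\psi\log t)^{-1}\lesssim1+\log t.$$
On $\Omega_2$, $\varsigma=1/\log(T/t)$ is comparable to $T/d$, and $|\log(1-\eps\log t)|\lesssim\log\log T+\log(T/d)$. It follows that
\begin{equation}\label{cl}
\varsigma/\tau\in\cA^1,\qquad\pa_a\phi-m_1\omega_a\in\cA^1 .
\end{equation}

Let $\cT^n$ be the class of real vector-valued finite sums $\sum_{q\in\mathbb Z}v_qe^{iq\phi}$ with $v_q\in\cA^n$. In the $j$-th component, we call the terms with $q=\pm j$ resonant. For $v\in\cA^n$, (\ref{cl}) gives
\begin{equation}\label{wkb}
e^{-iq\phi}(\Box+m_j^2)(ve^{iq\phi})=(m_j^2-q^2m_1^2)v+\frac{2iqm_1}{\tau^2}(\sD-iq\mu\varsigma)(\tau v)
\end{equation}
modulo $\cA^{n+2}$. For $z=(z_1,z_2)$ put $u[z]_j=\Real(b_jz_j\tau^{-1}e^{ij\phi})$. Suppose that $z/\tau\in\cA^1$. By (\ref{wkb}) and (\ref{bb}), the resonant part of $(\Box+m_j^2)u[z]_j-Q_j(Ju[z])$ is, modulo $\cT^3$, equal to $\Real(2im_jb_j\tau^{-2}R_je^{ij\phi})$, where
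$$R_1=(\sD-i\mu\varsigma)z_1-(1-i\mu)\overline{z_1}z_2,\qquad R_2=(\sD-2i\mu\varsigma)z_2-(1-2i\mu)z_1^2 .$$
Both vanish for $z=(\varsigma,\varsigma)$. The linearization of $(R_1,R_2)$ there is $\sD-\varsigma\cM$, with the real-linear map
$$\cM z=\bigl(i\mu z_1+(1-i\mu)(\overline{z_1}+z_2),\ 2i\mu z_2+2(1-2i\mu)z_1\bigr).$$

\begin{lem}\label{solve}
For $n\ge1$ and $v\in(\cA^{n+2})^2$, the equation $\sD z-\varsigma\cM z=\tau^2v$ has a solution with $z/\tau\in(\cA^{n+1})^2$.
\end{lem}

\begin{proof}
In the coordinates $(\Real(z_1-z_2),\ \Imag(z_2-2z_1),\ \Real z_2,\ \Imag z_1)$,
$$\cM=\begin{pmatrix}-1&3\mu&0&0\\-4\mu&-2&0&0\\2&-2\mu&2&0\\0&1&-\mu&1\end{pmatrix}.$$
So $\cM$ has the simple eigenvalues $2$ and $1$, and two eigenvalues with negative real part. Let $\Pi(y)$ be the spectral projection for the eigenvalue $2$. It is smooth in $y$. For $\varrho\ge0$ we have $e^{\varrho\cM}\Pi=e^{2\varrho}\Pi$ and
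$$|\pa_y^L(e^{\varrho\cM}(1-\Pi))|\lesssim(1+\varrho)^{C_L}e^\varrho .$$

On $\Omega_2$ use the variable $\varrho=\log\varsigma$, so that $d$ is comparable to $Te^{-\varrho}$. The equation becomes $\pa_\varrho z=\cM z+\tau^2v/\varsigma$. The last term and its derivatives in $(\varrho,y)$ are $O(T^{-n+\eta}e^{(n+1-\eta)\varrho})$, and we may take $\eta<1$.

If $n\ge2$, we integrate from $t=T_0$ with zero data. If $n=1$, we do so for $(1-\Pi)z$, and we integrate $\Pi z$ backward from zero data at $t=T-1$. In both cases Duhamel's formula gives the same bound for $z$ and its $y$-derivatives. Derivatives in $\varrho$ are then bounded by the equation. This is the required estimate on $\Omega_2$.

In particular $\pa_y^Lz(T_0,\cdot)=O(T^{-n+\eta})$ on $\mathcal B$. By a fixed extension operator and a cutoff, extend $z(T_0,\cdot)$ to a function supported in $\supp\psi$ with the same bounds. Then solve the equation backward on $\Omega_1$. The propagator from $t'$ to $t\le t'$ is $\exp(-\ell\cM)$, where
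$$0\le\ell=\log\frac{1-\eps\psi\log t}{1-\eps\psi\log t'}\le\log(1+C\log t').$$
The propagator and its $y$-derivatives are therefore $O(t'^\eta)$. Since $T^{-\eta}\lesssim\eps$, we get
$$|\pa_y^Lz|\lesssim T^{-n+2\eta}+\eps\int_t^{T_0}t'^{-n-1+2\eta}dt'\lesssim\eps t^{-n+3\eta}$$
for small $\eta$. The equation gives the bounds for the $\sD$-derivatives.
\end{proof}

\begin{lem}\label{app}
There are functions $u^{(n)}$, $n\ge1$, with $u^{(1)}=u[(\varsigma,\varsigma)]$ and $u^{(n+1)}-u^{(n)}\in\cT^{n+1}$, such that
$$(\Box+m_j^2)u_j^{(n)}-F_j(Ju^{(n)})$$
and each of its Cartesian derivatives are $O(\eps t^{-n})$ on $\Omega_1$ and $O(d^{-n})$ on $\Omega_2$.
\end{lem}

\begin{proof}
We prove the following by induction. If $F$ is replaced by its Taylor polynomial of degree $n+1$, the residual of $u^{(n)}$ lies in $\cT^{n+1}$, and its resonant part lies in $\cT^{n+2}$. For $n=1$ this was checked above.

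Assume it for $n$. Raising the degree of the Taylor polynomial by one changes the residual by an element of $\cT^{n+2}$. Since $m_j^2\ne q^2m_1^2$ for $q\ne\pm j$, the formula (\ref{wkb}) gives a non-resonant correction in $\cT^{n+1}$ after which the whole residual lies in $\cT^{n+2}$.

Now add $u[z]$ with $z/\tau\in\cA^{n+1}$. The residual stays in $\cT^{n+2}$. Modulo $\cT^{n+3}$, its resonant part changes by
$$\Real\bigl(2im_jb_j\tau^{-2}(\sD z-\varsigma\cM z)_je^{ij\phi}\bigr).$$
Indeed, the terms quadratic in $z$, the interactions with earlier corrections and the cubic terms all lie in $\cT^{n+3}$. By Lemma \ref{solve} we can choose $z$ so that the resonant part lies in $\cT^{n+3}$. This completes the induction.

The Taylor remainder of $F$ vanishes to order $n+2$, so it obeys the asserted bounds as well.
\end{proof}

Since $\varsigma/\tau\lesssim1/d$, we also have
\begin{equation}\label{size}
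|\pa^Lu^{(n)}|\le C_Ld^{-1}+C_{L,n}d^{-3/2},
\end{equation}
with $C_L$ independent of $n$. On $\Omega_1$ these derivatives are moreover $O(\eps)$.

\subsection{Proof of Theorem \ref{thm2} (i)}

Fix $k\ge4$ and a large $n$. Let $u$ solve (\ref{eq}) with the same Cauchy data as $u^{(n)}$ at $t=T_0$. These data belong to $C_0^\infty$.

\smallskip\noindent{\it Backward in time.}
Put $w=u-u^{(n)}$. Let $e(t)^2$ be the sum, over $|L|\le k$, of the linear energies of $\pa_x^Lw$ with the weight $(t+\jb x)^{2k}$. The time derivative of this weight dominates its gradient, so the weight contributes with a favorable sign backward in time. As long as $e\le1$, the energy inequality, the Sobolev inequality, (\ref{size}) and Lemma \ref{app} give
$$-e'\le\bigl(C_kt^{-1}+C_{k,n}t^{-3/2}\bigr)e+C_{k,n}\eps t^{k+1-n},\qquad e(T_0)=0 .$$
Here $\eps$ is small depending on $k$ and $n$, and $C_k$ does not depend on $n$. Choose $n>C_k+k+2$. Then $e(t)\lesssim\eps$ on $[1,T_0]$.

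By the local theory, $u$ continues to $t=0$. Its data there are in $C_0^\infty$ and are $O(\eps)$ in $H^{k,k}$. Moreover $|Ju|\lesssim\eps$ for $0\le t\le T_0$. For each $k$ we take $\eps=\eps_k\le1/k$ so small that both of these quantities are at most $1/k$. This defines a sequence $(f^k,g^k)$ tending to $0$ in $\mathcal S$.

\smallskip\noindent{\it Forward in time.}
We solve (\ref{eq}) in $\cK$, which by finite propagation speed involves only the data on its base. Let $n_0$ be a fixed integer, independent of $k$, and take $n\ge n_0$ above. Now put $w=u-u^{(n_0)}$. Let $e(t)^2$ be the sum, over $|L|\le4$, of the linear energies of $\pa_x^Lw$ on the time slice of $\cK$. This slice is a disc of radius $d\ge1$, so the Sobolev constants are uniform.

Since $u^{(n)}-u^{(n_0)}\in\cT^{n_0+1}$, we have $e(T_0)\le T^{1-n_0}$ after decreasing $\eps_k$. Let $\Delta_0$ be large, depending on $n_0$. As long as $d\ge\Delta_0$ and $e\le1/d$, the energy inequality in the cone and (\ref{size}) give
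$$e'\le C_*d^{-1}e+C_{n_0}d^{1-n_0},$$
with $C_*$ independent of $n_0$. Choose $n_0\ge C_*+5$. Then
$$e(t)\le(T/d)^{C_*}T^{1-n_0}+C_{n_0}\int_d^T(d'/d)^{C_*}d'^{\,1-n_0}\,dd'\le d^{-2},$$
after enlarging $\Delta_0$. Hence $u$ exists in $\cK_0=\cK\cap\{d\ge\Delta_0\}$, and there
\begin{equation}\label{cone}
|Ju|\lesssim1/d,\qquad u_1=b_1\varsigma\tau^{-1}\cos\phi+O(d^{-3/2}).
\end{equation}
These constants and $\Delta_0$ are independent of $k$.

On the ray $y=y^*$, the amplitude $b_1\varsigma/\tau$ is comparable to $1/d$, and $\phi$ increases in $t$ at the rate $m_1/\omega_0+O(1/d)$. Enlarging $\Delta_0$ once more, we find $c_0>0$, independent of $k$, with $\sup_{\cK_0}u_1\ge2c_0$.

The maximal solution in the whole space agrees with $u$ in $\cK_0$ as long as it exists. If it ceases to exist before time $T-\Delta_0$, then $\|Ju(t)\|_{L^\infty}$ is unbounded. In either case (i) follows.\qed

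\subsection{Proof of Theorem \ref{thm2} (ii)}

We use the positivity of the fundamental solution $\mathsf E$ of $\Box$ in two dimensions, as in Keller \cite{ke}. Recall that $\int\mathsf E(t,x)\,dx=t$.

By (\ref{cone}), $|Ju|\le R$ in $\cK_0$, with $R$ independent of $k$. Take $\chi_R\in C_0^\infty(\R^8)$ equal to $1$ on $\{|v|\le R\}$. Let $v_1$ be the coordinate corresponding to $u_1$, and put
$$F^\flat(v)=\chi_R(v)\bigl(F_1(v)-m_1^2v_1\bigr),\qquad C_2=\sup|F^\flat|.$$
Let $\mathfrak m(t)$ be the maximum of $u_1$ on the part of $\cK_0$ up to time $t$. By (\ref{cone}), there is $\Delta_1>\Delta_0$ such that, for large $k$,
$$0\le\mathfrak m(T-\Delta_1)\le c_0,\qquad\mathfrak m(T-\Delta_0)\ge2c_0 .$$
Divide $[T-\Delta_1,T-\Delta_0]$ into intervals of equal length $h$, and put $\gamma=c_0h/(8\Delta_1)$. We fix $h$, independent of $k$, so small that $C_2h^2\le\gamma$. On one of these intervals, say $[t_1,t_1+h]$, the function $\mathfrak m$ increases by at least $8\gamma$. Passing to a subsequence, we may assume that $|\mathfrak m(t_1)-c_1|<\gamma$ for all $k$, with a fixed $c_1\ge0$.

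Take a smooth $\zeta:\R\to[0,1]$ which vanishes on $(-\infty,c_1+\gamma]$ and equals $1$ on $[c_1+2\gamma,\infty)$. With a large constant $K$, define
$$\widetilde F_1(v)=m_1^2v_1+F^\flat(v)+K(1+v_1^2)\zeta(v_1),\qquad\widetilde F_2=F_2 .$$
Then $\widetilde F=F$ near the origin. Suppose that the solution $\tilde u$ for $\widetilde F$ with data $(f^k,g^k)$ exists up to time $T$, where $k$ is large. By uniqueness, $\tilde u=u$ for $t\le T_0$, and also in $\cK_0\cap\{t\le t_1\}$.

There is a point $(t_2,x_2)\in\cK_0$ with $t_1<t_2\le t_1+h$ and
$$u_1(t_2,x_2)\ge\mathfrak m(t_1)+8\gamma\ge c_1+7\gamma.$$
Since $|\pa u_1|\le R$, we have $t_2-t_1\ge h':=\gamma/(2R)$. In the backward light cone of this point, above $t=t_1$,
$$\Box(\tilde u_1-u_1)=F^\flat(J\tilde u)-F^\flat(Ju)+K(1+\tilde u_1^2)\zeta(\tilde u_1),$$
with zero data at $t=t_1$. The first two terms contribute at most $C_2h^2\le\gamma$ in absolute value to $\tilde u_1-u_1$. The last term contributes a nonnegative amount.

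Let $\cK'$ be the part of this cone with $t\ge t_2-h'$. There $u_1\ge c_1+6\gamma$. Hence $\tilde u_1\ge c_1+5\gamma$ and $\zeta(\tilde u_1)=1$ in $\cK'$. Let $q(r)$ be the minimum of $\tilde u_1$ on the slice $t=t_2-h'+r$ of $\cK'$. Then
$$q(r)\ge5\gamma+K\int_0^r(r-r')\bigl(1+q(r')^2\bigr)dr',\qquad0\le r\le h'.$$
So $q$ dominates the solution of $p''=K(1+p^2)$ with $p(0)=p'(0)=0$. That solution blows up at a time $O(K^{-1/2})$. For $K$ large, independent of $k$, this time is smaller than $h'$, a contradiction. Discarding finitely many $k$ completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{abdp} J. A. Armstrong, N. Bloembergen, J. Ducuing and P. S. Pershan, {\em Interactions between light waves in a nonlinear dielectric}, Phys. Rev. {\bf127} (1962), 1918--1939.

\bibitem{bcr} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem{dfx} J.-M. Delort, D. Fang and R. Xue, {\em Global existence of small solutions for quadratic quasilinear Klein-Gordon systems in two space dimensions}, J. Funct. Anal. {\bf211} (2004), 288--323.

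\bibitem{fx} D. Fang and R. Xue, {\em Global existence and asymptotics behavior of solutions for a resonant Klein-Gordon system in two space dimensions}, Chinese Ann. Math. Ser. B {\bf26} (2005), 89--104.

\bibitem{geo} V. Georgiev, {\em Decay estimates for the Klein-Gordon equation}, Comm. Partial Differential Equations {\bf17} (1992), 1111--1139.

\bibitem{hitw} J. K. Hunter, M. Ifrim, D. Tataru and T. K. Wong, {\em Long time solutions for a Burgers-Hilbert equation via a modified energy method}, Proc. Amer. Math. Soc. {\bf143} (2015), 3407--3412.

\bibitem{kos} S. Katayama, T. Ozawa and H. Sunagawa, {\em A note on the null condition for quadratic nonlinear Klein-Gordon systems in two space dimensions}, Comm. Pure Appl. Math. {\bf65} (2012), 1285--1302; arXiv:1105.1952.

\bibitem{kasa} S. Katayama and D. Sakoda, {\em Asymptotic behavior for a class of derivative nonlinear Schr\"odinger systems}, SN Partial Differ. Equ. Appl. {\bf1} (2020).

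\bibitem{ks} Y. Kawahara and H. Sunagawa, {\em Global small amplitude solutions for two-dimensional nonlinear Klein-Gordon systems in the presence of mass resonance}, J. Differential Equations {\bf251} (2011), 2549--2567; arXiv:1104.1354.

\bibitem{keir} J. Keir, {\em Global existence for systems of nonlinear wave equations with bounded, stable asymptotic systems}, arXiv:1906.01649.

\bibitem{ke} J. B. Keller, {\em On solutions of nonlinear wave equations}, Comm. Pure Appl. Math. {\bf10} (1957), 523--530.

\bibitem{kl} S. Klainerman, {\em Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions}, Comm. Pure Appl. Math. {\bf38} (1985), 631--641.

\bibitem{lr} H. Lindblad and I. Rodnianski, {\em The weak null condition for Einstein's equations}, C. R. Math. Acad. Sci. Paris {\bf336} (2003), 901--906.

\bibitem{mu} S. Masaki and K. Uriya, {\em Modified scattering type asymptotic behavior for a quadratic nonlinear Schr\"odinger system under the mass-resonance condition in two dimensions}, arXiv:2606.02088.

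\bibitem{me} F. Merle, {\em Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. {\bf129} (1990), 223--240.

\bibitem{sh} J. Shatah, {\em Normal forms and quadratic nonlinear Klein-Gordon equations}, Comm. Pure Appl. Math. {\bf38} (1985), 685--696.

\bibitem{su1} H. Sunagawa, {\em On global small amplitude solutions to systems of cubic nonlinear Klein-Gordon equations with different mass terms in one space dimension}, J. Differential Equations {\bf192} (2003), 308--325.

\bibitem{su2} H. Sunagawa, {\em A note on the large time asymptotics for a system of Klein-Gordon equations}, Hokkaido Math. J. {\bf33} (2004), 457--472.

\bibitem{taf} E. Taflin, {\em Simple non-linear Klein-Gordon equations in two space dimensions, with long-range scattering}, Lett. Math. Phys. {\bf79} (2007), 175--192.

\bibitem{tsu} Y. Tsutsumi, {\em Stability of constant equilibrium for the Maxwell-Higgs equations}, Funkcial. Ekvac. {\bf46} (2003), 41--62.

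\end{thebibliography}
\end{document}
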